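\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{Monochromatic cycles in $2$-coloured graphs without the Regularity Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scott and White proved that a $2$-edge coloured graph of large order $n$ and minimum degree at least $\frac34n$ has a monochromatic cycle of each length from $4$ to $\lceil \frac n2\rceil$, unless it is a balanced complete $4$-partite graph in which both colours are bipartite. This settled a conjecture of Li, Nikiforov and Schelp for large $n$. We give a short, elementary proof of the full theorem. It does not use the Regularity Lemma, the Blow-up Lemma or any matching theory.
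\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph of order $m$ is \emph{pancyclic} if it contains $C_\ell$ for every $\ell\in[3,m]$. The following theorems of Dirac and Bondy together determine the minimum degree that forces this property.

\begin{thm}[Dirac \cite{Dirac}]
\label{thm:dirac}
Every graph of order $m\geq3$ and minimum degree at least $\frac12m$ has a Hamilton cycle.
\end{thm}

\begin{thm}[Bondy \cite{Bondy}]
\label{thm:bondy}
Every hamiltonian graph of order $m$ with at least $\frac14m^2$ edges, other than $K_{m/2,m/2}$, is pancyclic.
\end{thm}

\begin{corollary}
\label{cor:db}
Every graph of order $m\geq 3$ and minimum degree at least $\frac12m$, other than $K_{m/2,m/2}$, is pancyclic.
\end{corollary}

Li, Nikiforov and Schelp \cite{LNS} proposed a version for two colours. Given a $2$-edge colouring of a graph $G$, we write $R$ and $B$ for the spanning subgraphs formed by the red and the blue edges.

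\begin{conj}
\label{conj:lns}
If $G$ has order $n\geq4$ and $\delta(G)>\frac34n$, then every $2$-edge colouring of $G$ has a monochromatic $C_\ell$ for each $\ell\in[4,\lceil\frac12n\rceil]$.
\end{conj}

They obtained all lengths from $4$ to $(\frac18-o(1))n$. The following colourings show that the degree condition cannot be weakened.

\begin{defn}
A $2$-edge colouring of $K_{p,p,p,p}$ is \emph{$2$-bipartite} if neither $R$ nor $B$ has an odd cycle.
\end{defn}

For example, label the four classes by the elements of $\{0,1\}^2$, and make an edge red precisely when the labels of its ends differ in the first coordinate. Scott and White \cite{SW} proved the conjecture for large $n$, and showed that there are no other exceptions at minimum degree $\frac34n$. The result was published jointly with Benevides, {\L}uczak and Skokan \cite{BLSSW}.

\begin{thm}
\label{thm:main}
Let $G$ be a $2$-edge coloured graph of sufficiently large order $n$, with $\delta(G)\geq\frac34n$. Then either $G$ has a monochromatic $C_\ell$ for each $\ell\in[4,\lceil\frac12n\rceil]$, or $n=4p$, $G\cong K_{p,p,p,p}$ and the colouring is $2$-bipartite.
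\end{thm}

The original proof applies the Regularity Lemma, establishes a stability theorem for connected matchings in the reduced graph by means of the Tutte--Berge formula, and returns to $G$ through the Blow-up Lemma. Balogh, Kostochka, Lavrov and Liu \cite{BKLL} later used the same stability theorem to obtain an exact bound on the length of the longest monochromatic cycle. We are not aware of an earlier proof of Theorem \ref{thm:main} that avoids regularity.

Our proof works directly in $G$. For each colour we take the vertex partition that maximises a simple function, and find that its large parts are highly connected. Inside such a part, any family of disjoint long paths can be joined into one path, whose length can be controlled exactly if the part is not bipartite. The families that we need are found from vertex degrees alone.

Several ingredients have appeared before. Partitions of dense graphs into well-connected pieces are used in \cite{BFKM,CFS}, and robustly connected monochromatic subgraphs in \cite{DN}. The function that we maximise is known in network science as the constant Potts model \cite{TVN}. Joining paths through a random reservoir is a device of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and our adjustment of lengths is in the spirit of Gould, Haxell and Scott \cite{GHS}. The first step in Section \ref{sec:short} comes from \cite{LNS}. From \cite{SW} we take the reduction of short cycles to $C_3$ and $C_5$, the two extremal configurations, and the idea of finishing these with the theorems of Menger and Bondy. All the arguments that we borrow are given in full.

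Section \ref{sec:tools} lists the classical theorems that we assume, and Section \ref{sec:short} treats cycles of bounded length. In Section \ref{sec:long} we deduce Theorem \ref{thm:main} from four lemmas, whose proofs occupy Section \ref{sec:proofs}. Section \ref{sec:conc} contains some closing remarks.

\section{Results used in the proof}
\label{sec:tools}

Besides the theorems of Dirac and Bondy, we use Menger's Theorem, Tur\'an's Theorem, Chernoff's inequality and the following four results.

\begin{thm}[Erd\H{o}s and Gallai \cite{EG}]
\label{thm:eg}
For $t\geq2$, a graph of order $m$ with no path on $t$ vertices has at most $\frac12(t-2)m$ edges.
\end{thm}

\begin{thm}[K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}]
\label{thm:kst}
For fixed $s$, a graph of order $m$ with no $K_{s,s}$ has $o(m^2)$ edges.
\end{thm}

\begin{thm}[Bollob\'as {\cite[p.~150]{Bol}}]
\label{thm:bol}
A graph of order $m$ with more than $\frac14m^2$ edges contains $C_\ell$ for all $\ell\in[3,\frac12m]$.
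\end{thm}

\begin{thm}[Bondy and Chv\'atal \cite{BC}]
\label{thm:bc}
Let $u$ and $v$ be non-adjacent vertices of a graph $\Gamma$ of order $m$, with $d(u)+d(v)\geq m$. If $\Gamma+uv$ is hamiltonian, then so is $\Gamma$.
\end{thm}

Theorems \ref{thm:dirac}, \ref{thm:bondy} and \ref{thm:bc} combine to give the following.

\begin{corollary}
\label{cor:closure}
Let $\Gamma$ have order $m\geq3$ and more than $\frac14m^2$ edges. Suppose that joining all pairs of vertices with degree sum at least $m$ produces a graph of minimum degree at least $\frac12m$. Then $\Gamma$ is pancyclic.
\end{corollary}

From now on $G$ is a $2$-edge coloured graph with vertex set $V$, large order $n$ and $\delta(G)\geq\frac34n$. We assume that $G$ is \emph{not} a copy of $K_{p,p,p,p}$ with a $2$-bipartite colouring. Put $k=\frac14n$, which need not be an integer. Writing $d_\Gamma(v,X)$ for the number of neighbours of $v$ in $X$ in a graph $\Gamma$, we have
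\begin{equation}
\label{eq:deg}
d_G(v,X)\geq|X|-k\qquad\text{for all }v\in V\text{ and }X\subseteq V.
\end{equation}

\section{Existence of short cycles}
\label{sec:short}

\begin{lemma}
\label{lem:short}
For each fixed $\ell\geq4$, if $n$ is large enough then $G$ has a monochromatic $C_\ell$.
\end{lemma}

\begin{proof}
For even $\ell$, apply Theorem \ref{thm:kst} to the more frequent colour. So let $\ell$ be odd, and suppose that there is no monochromatic $C_\ell$.

Suppose that the red neighbourhood of some vertex has order $m\geq2.1k$. It contains no red path on $\ell-1$ vertices, so it spans $O(m)$ red edges by Theorem \ref{thm:eg}. By \eqref{eq:deg} it spans at least $\frac12m(m-k)>0.26m^2$ edges in all, and Theorem \ref{thm:bol} gives a blue $C_\ell$. The same holds with the colours exchanged. Hence both $R$ and $B$ have minimum degree at least $0.9k$.

Next suppose that there is a monochromatic $C_3$ or $C_5$, say red. In the case of a triangle, attach disjoint red pendant edges to two of its vertices. In either case we have a red graph $F$ on five vertices, any two of which are joined in $F$ by a path of length $1$ or $3$. The five red degrees in $G$ sum to at least $4.5k=n+0.5k$, so two vertices $u,v$ of $F$ have at least $0.05k$ common red neighbours. Let $T$ consist of $\lfloor0.04k\rfloor$ of these, chosen outside $F$. Each vertex of $T$ has at least $0.8k$ red neighbours outside $T\cup V(F)$. By Theorem \ref{thm:eg}, there is a red path on $2\ell$ vertices that avoids $F$ and alternates between $T$ and its complement. It has subpaths of lengths $\ell-3$ and $\ell-5$ with both ends in $T$. Joining the appropriate one to $u$ and $v$ completes a red $C_\ell$, a contradiction.

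So there is no monochromatic $C_3$ or $C_5$. Every $2$-edge colouring of $K_5$ contains one of these, so $K_5\not\subseteq G$. Since $e(G)\geq\frac38n^2$, Tur\'an's Theorem gives $G\cong K_{k,k,k,k}$. By assumption some colour, say red, is not bipartite. Let $C$ be a shortest red odd cycle, of length $r\geq7$. By minimality, $C$ has no red chord, and a vertex outside $C$ has at most two red neighbours on $C$.

Some class of $G$ has at most $\lfloor\frac r4\rfloor<k$ vertices on $C$. Choose a vertex $v$ of this class outside $C$, and let $D$ be the set of its blue neighbours on $C$. Then $|D|\geq r-\lfloor\frac r4\rfloor-2>\frac r2$. Thus $D$ contains two consecutive vertices of $C$, and $G[D]$ is a complete multipartite graph with at least two classes and at least four vertices. Such a graph contains $K_{1,3}$ or $C_4$, so one of its edges is a chord of $C$. This chord is blue, and forms a blue triangle with $v$, a contradiction.
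\end{proof}

\section{Existence of long cycles}
\label{sec:long}

Fix a sufficiently small absolute constant $\epsilon>0$, put $\alpha=\epsilon^2$, and let $n$ be large in terms of $\epsilon$. We write $a\lesssim b$ if $a\leq b+C\epsilon n$ for an absolute constant $C$, and $a\approx b$ if $a\lesssim b\lesssim a$. By \emph{almost all} vertices of a set we mean all but at most $C\epsilon n$ of them. We take $\epsilon$ so small that all these errors are less than $k/1000$. Everything defined or stated for red applies equally to blue.

\begin{defn}
Fix a partition $\mathcal P$ of $V$, into any number of sets, that maximises
\[
\sum_{P\in\mathcal P}\left(e(R[P])-\alpha\binom{|P|}{2}\right).
\]
Its members are the \emph{red parts}. A part is \emph{large} if it has at least $k$ vertices.
\end{defn}

We cannot increase the sum by splitting a part, merging two parts or moving a vertex. So for distinct red parts $P$ and $P'$ we have, respectively,
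\begin{enumerate}[(P1)]
\item $e_R(X,P\setminus X)\geq\alpha|X||P\setminus X|$ for all $X\subseteq P$;
\item $e_R(P,P')\leq\alpha|P||P'|$;
\item $d_R(v,P')\leq d_R(v,P)+\alpha n$ for all $v\in P$.
\end{enumerate}

\begin{defn}
A \emph{path system} in a graph $\Gamma$ is a family of vertex-disjoint paths, each with at least $\sqrt n$ vertices. Let $f(\Gamma)$ be the greatest number of vertices covered by a path system in $\Gamma$.
\end{defn}

Our first lemma turns path systems into paths and cycles of prescribed length. It does the work of the Blow-up Lemma.

\begin{lemma}
\label{lem:link}
There is a constant $K=K(\epsilon)$ such that each large red part $M$ has a subset $W$, its \emph{reservoir}, with $|W|\leq2\epsilon n$ and the following properties. Let $x,y\in M$ be distinct, and let $t$ be an integer with $K<t\leq f(R[M\setminus W])-K$.
\begin{enumerate}[(i)]
\item $R[M]$ has an $x$--$y$ path of length $t-1$ or $t$.
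\item If $R[M]-y$ is not bipartite, then $R[M]$ has an $x$--$y$ path of length $t-1$.
\item If $R[M]$ is not bipartite, then it contains $C_t$.
\end{enumerate}
\end{lemma}

Call an edge \emph{crossing} if it joins two different parts of its own colour. By (P2) there are at most $\alpha n^2$ crossing edges, so at most $2\epsilon n$ vertices meet more than $\epsilon n$ of them. Let $H$ be obtained from $G$ by deleting these vertices, the reservoirs of the at most eight large parts, and all crossing edges. For $X\subseteq V$ write $X^*=X\cap V(H)$, so that $|X^*|\approx|X|$. Every edge of $H$ lies inside a part of its own colour, and
\begin{equation}
\label{eq:degH}
d_H(v,X)\gtrsim|X|-k\qquad\text{for all }v\in V(H)\text{ and }X\subseteq V.
\end{equation}

\begin{defn}
A red part $M$ is \emph{long} if $f(R[M^*])\geq2.04k$. Two red parts $M_1,M_2$ and two blue parts $M_3,M_4$ form a \emph{grid} if $|M_i\cap M_j|\approx k$ for all $i\in\{1,2\}$ and $j\in\{3,4\}$.
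\end{defn}

\begin{lemma}
\label{lem:dichotomy}
There is a long part or a grid.
\end{lemma}

The next two lemmas cover the outcomes to which Lemma \ref{lem:link}(iii) does not immediately apply.

\begin{lemma}
\label{lem:bip}
If $M$ is a long red part and $R[M]$ is bipartite, then $G$ has a monochromatic $C_\ell$ whenever $K<\ell\leq\lceil\frac12n\rceil$.
\end{lemma}

\begin{lemma}
\label{lem:grid}
If there is a grid, then $G$ has a monochromatic $C_\ell$ whenever $K<\ell\leq\lceil\frac12n\rceil$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:short} gives the lengths in $[4,K]$. By Lemmas \ref{lem:dichotomy} and \ref{lem:grid}, we may assume that there is a long part $M$, say red. By Lemma \ref{lem:bip}, we may assume that $R[M]$ is not bipartite. Since $M^*$ avoids the reservoir of $M$, and $2.04k-K\geq\lceil\frac12n\rceil$, Lemma \ref{lem:link}(iii) gives all the remaining lengths.
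\end{proof}

\section{Proofs of the lemmas}
\label{sec:proofs}

\begin{proof}[Proof of Lemma \ref{lem:link}]
In this proof all paths lie in $R[M]$, and implicit constants may depend on $\epsilon$. Suppose that $S$ separates $R[M]$, and let $X$ be the vertex set of a smallest component of $R[M]-S$. By (P1),
\[
|X||S|\geq e_R(X,M\setminus X)\geq\tfrac12\alpha|X||M|,
\]
so $|S|\geq\frac18\alpha n$. By Menger's Theorem, any two vertices of $M$ are joined by at least $\frac18\alpha n$ internally disjoint paths. At least $\frac1{16}\alpha n$ of these have length at most $D=\lceil16/\alpha\rceil$.

Put each vertex of $M$ into $W$ independently with probability $\epsilon$. Call a path a \emph{link} if it has length at most $D$ and its interior lies in $W$. By Chernoff's inequality and a union bound, we may fix $W$ so that $|W|\leq2\epsilon n$ and any two vertices of $M$ are joined by at least $\frac1{32}\epsilon^D\alpha n$ internally disjoint links. In particular, any two vertices are joined by a link whose interior avoids any given $O(\sqrt n)$ vertices of $W$.

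We prove (i) and (ii) together. In $R[M]-y$ every vertex is within distance $D$ of $x$. If this graph is not bipartite, then it has an edge $uv$ whose ends are at the same distance from $x$. It therefore has two $x$--$v$ paths $S_1,S_2$ whose lengths are at most $D+1$ and differ by one. If it is bipartite, let $v=x$ and let $S_1=S_2$ be the trivial path at $x$.

Put $s=3D+2$. As $R[M]$ has minimum degree at least $\frac18\alpha n$, Theorem \ref{thm:kst} gives a copy $J$ of $K_{s,s}$ in $R[M]$ that avoids $S_1$, $S_2$ and $y$. Choose $a$ and $b$ in opposite classes of $J$, so that $J$ has $a$--$b$ paths of all odd lengths up to $2s-1$.

Take a largest path system in $R[M\setminus W]$, and delete from it $y$ and the vertices of $S_1$, $S_2$ and $J$. This leaves $O(\sqrt n)$ paths. Join them by links into a single path $Q$ that starts at $b$ and otherwise avoids $S_1$, $S_2$, $J$ and $y$. Then $Q$ has length at least $f(R[M\setminus W])-O(1)$, and has $O(\sqrt n)$ vertices in $W$. If $K$ is large enough, $Q$ has an initial segment $Q'$ of length $t-1-s>0$, ending at $c$, say. Choose links $L_1$ from $v$ to $a$ and $L_2$ from $c$ to $y$, with interiors disjoint from each other and from everything chosen so far.

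Now follow $S_i$, $L_1$, an $a$--$b$ path of length $r$ in $J$, $Q'$ and $L_2$. This gives an $x$--$y$ path of length $t-1+r-(s-\lambda_i)$, where $\lambda_i\leq3D+1$ is the total length of $S_i$, $L_1$ and $L_2$. We have $1\leq s-\lambda_i\leq s$, so taking $r$ to be whichever of $s-\lambda_i$ and $s-\lambda_i+1$ is odd proves (i). In (ii) we can choose $i$ so that $s-\lambda_i$ is odd.

For (iii), note that a shortest odd cycle of $R[M]$ is induced, so it misses some vertex $y\in M$. Apply (ii) with $x$ a red neighbour of $y$ in $M$.
\end{proof}

All our path systems come from the following observation.

\begin{lemma}
\label{lem:paths}
Let $\Gamma$ be a graph of order at most $n$, and let $U$ be the set of vertices not covered by some largest path system.
\begin{enumerate}[(i)]
\item Almost all $u\in U$ satisfy $d_\Gamma(u,U)\approx0$.
\item If every vertex of a set $X$ has degree at least $d$, then $f(\Gamma)\gtrsim\min\{|X|,2d\}$. If also $\Gamma$ is bipartite and $X$ lies in one class, then $f(\Gamma)\gtrsim2\min\{|X|,d\}$.
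\end{enumerate}
\end{lemma}

\begin{proof}
There is no path on $\lceil\sqrt n\rceil$ vertices in $U$, so $U$ spans at most $n^{3/2}$ edges by Theorem \ref{thm:eg}. This gives (i). By maximality, no $u\in U$ is adjacent to an end of one of the paths, or to two consecutive vertices of one. So $u$ has at most $\frac12f(\Gamma)$ covered neighbours. By (i), either $d\lesssim\frac12f(\Gamma)$ or almost all of $X$ is covered. This proves (ii), since in the bipartite case the system covers at most $\frac12(f(\Gamma)+\sqrt n)$ vertices of each class.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dichotomy}]
Suppose that no part is long. We claim that some part has order between $1.4k$ and $2.6k$.

Suppose not. Partition $V(H)$ into sets $X$ and $Y$ so that, in $H$, the vertices of $X$ have red degree $\gtrsim1.5k$ and those of $Y$ have blue degree $\gtrsim1.5k$. The red part of any vertex of $X$ has order more than $1.4k$, and hence more than $2.6k$. So $X$ lies in a single red part $M$. As $M$ is not long, Lemma \ref{lem:paths} gives $|X|\lesssim2.04k$. The same holds for $Y$, so $|X|,|Y|\gtrsim1.96k$. By \eqref{eq:degH}, $H$ has at least $1.8k^2$ edges between $X$ and $Y$, and we may assume that at least half of them are red. By Theorem \ref{thm:eg}, these red edges contain a path with $\lceil0.1k\rceil$ vertices in each of $X$ and $Y$. This path lies in $M^*$. Applying Lemma \ref{lem:paths} to the rest of $R[M^*]$, we obtain
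\[
f(R[M^*])\gtrsim0.2k+\min\{|X|-0.1k,\;2(1.5k-0.2k)\}\gtrsim2.06k.
\]
So $M$ is long, and this contradiction proves the claim.

We may therefore assume that $M_1$ is a red part with $1.4k\leq|M_1|\leq2.6k$. Now let $X$ and $Y$ denote the sets $M_1^*$ and $V(H)\setminus M_1$, named so that $|X|\geq|Y|\gtrsim1.4k$. Let $\Gamma$ be the bipartite graph of edges of $H$ between $X$ and $Y$, all of which are blue. In $\Gamma$, vertices of $X$ have degree $\gtrsim|Y|-k$ and vertices of $Y$ have degree $\gtrsim|X|-k$.

Suppose that $Y$ lies in a single blue part. Then so does the whole of $\Gamma$, and hence $f(\Gamma)<2.04k$. Lemma \ref{lem:paths}(ii) gives $|X|-k\lesssim1.02k$, so $|X|,|Y|\gtrsim1.98k$. Let $F$ be the set covered by a largest path system in $\Gamma$. It has $\lesssim1.02k$ vertices in each class, so $|X\setminus F|,|Y\setminus F|\gtrsim0.96k$. By Lemma \ref{lem:paths}(i), almost all vertices of these two sets have $\gtrsim0.98k$ neighbours in $F$. Applying Lemma \ref{lem:paths}(ii) to the disjoint graphs $\Gamma[X\setminus F,Y\cap F]$ and $\Gamma[Y\setminus F,X\cap F]$, we get $f(\Gamma)\gtrsim4\cdot0.96k$, a contradiction.

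So two vertices of $Y$ lie in different blue parts $M_3$ and $M_4$. Their neighbourhoods in $\Gamma$ are disjoint, so $2(|X|-k)\lesssim|X|$, whence $|X|\approx|Y|\approx2k$. It follows that $M_3$ and $M_4$ each have $\gtrsim k$ vertices in $X$, and in turn $\gtrsim k$ vertices in $Y$. All four intersections therefore have order $\approx k$. A vertex of $M_3^*\setminus M_1$ has no neighbour in $M_1\cap M_4$ in the graph $H$. By \eqref{eq:degH}, it is joined in $H$ to almost all of $M_4\setminus M_1$, necessarily in red. Hence almost all of $(M_3\cup M_4)\setminus M_1$ lies in one red part $M_2$, and we have a grid.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bip}]
Let $X$ and $Y$ be the classes of $R[M]$, with $|X|\leq|Y|$, and let $Z=V\setminus M$. Since $M$ is long, $|M|\geq2.04k$ and $|X|\gtrsim1.02k$. All edges inside $X$ or inside $Y$ are blue. If $|Y|>2k$, then $B[Y]$ is pancyclic by \eqref{eq:deg} and Corollary \ref{cor:db}. So assume that $|Y|\leq2k$.

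\medskip\noindent\emph{Case 1: $|X|<1.95k$.}
Here $|Z|>0.05k$. In $H$, each vertex of $Z^*$ has $\gtrsim|M|-k$ neighbours in $M$, and all the corresponding edges are blue. As $|M|\geq2.04k$, any two such neighbourhoods meet. So $Z^*$ lies in one blue part $N$, and $|N|\gtrsim|Z|+|M|-k=3k$. Each vertex of $Y^*$ has blue degree $\gtrsim3k-|X|>1.05k$ in $H$, so it too lies in $N$. Thus $T=Y^*\cup Z^*$ consists of $\gtrsim2.05k$ vertices of degree $\gtrsim1.04k$ in $B[N^*]$. By Lemma \ref{lem:paths}, $N$ is long.

Suppose that $B[N]$ is bipartite, so that $T$ splits into two sets spanning no blue edges. No red edge of $H$ joins $Y^*$ to $T$. So by \eqref{eq:degH}, if one of the two sets meets $Y^*$, then it has order $\lesssim k$. Since $|Y^*|\gtrsim1.02k$, both sets meet $Y^*$, and so $|T|\lesssim2k$, a contradiction. Hence Lemma \ref{lem:link}(iii) gives the required cycles in blue.

\medskip\noindent\emph{Case 2: $|X|\geq1.95k$ and $Z\neq\emptyset$.}
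Here $|Z|\leq0.1k$. Each $z\in Z$ has at least $2.9k$ neighbours in $M$, and $d_R(z,M)\leq|Z|+\alpha n\leq0.11k$ by (P3). So $z$ has at least $1.39k$ blue neighbours in $X$ or in $Y$; assign it to one such class. This partitions $V$ into two sets. As $|X|,|Y|\leq2k$, one of the two has order at least $2k$ and meets $Z$. Write this set as $S=S_0\cup Z_0$, where $S_0\in\{X,Y\}$ and $\emptyset\neq Z_0\subseteq Z$. Note that $|S|\leq2.1k$.

In $B[S]$, vertices of $S_0$ have degree at least $0.95k$ and vertices of $Z_0$ have degree at least $1.39k$. So every pair meeting $Z_0$ has degree sum greater than $|S|$. Joining all these pairs gives a graph containing $G[S]$, which has minimum degree at least $|S|-k\geq\frac12|S|$. Moreover,
\[
2e(B[S])\geq\left(\tfrac12|S||S_0|-0.11k|Z_0|\right)+1.39k|Z_0|>\tfrac12|S|^2.
\]
By Corollary \ref{cor:closure}, $B[S]$ is pancyclic.

\medskip\noindent\emph{Case 3: $Z=\emptyset$.}
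Here $R$ is bipartite and $|X|=|Y|=2k$. By \eqref{eq:deg} and Corollary \ref{cor:db}, we are done unless $B[X]$ and $B[Y]$ are both copies of $K_{k,k}$. In that case $G\cong K_{k,k,k,k}$, and $B[X]$ provides the even lengths. By our standing assumption, $B$ is not bipartite. So one of the four classes, say in $X$, sends blue edges to both classes of $B[Y]$; otherwise $B$ would be contained in a blow-up of $C_4$. Hence the two classes of $B[Y]$ are joined by a blue path of length $2$ or $4$ with interior in $X$. Closing this path inside $B[Y]$ gives all odd lengths from $5$ to $2k+1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grid}]
For $i\in\{1,2\}$ and $j\in\{3,4\}$, let $Q_{ij}=(M_i\cap M_j)^*$. The graph $H$ has no edges between $Q_{13}$ and $Q_{24}$, or between $Q_{14}$ and $Q_{23}$. So by \eqref{eq:degH}, each vertex of $Q_{ij}$ is joined in $H$ to almost all of $M_i\cup M_j$. The edges of $H$ between $Q_{i3}$ and $Q_{i4}$ are red, and those between $Q_{1j}$ and $Q_{2j}$ are blue. By Lemma \ref{lem:paths}, we have $f(R[M_i^*])\approx f(B[M_j^*])\approx2k$.

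We claim that there are two disjoint red $M_1$--$M_2$ paths or two disjoint blue $M_3$--$M_4$ paths in $G$. If not, then by Menger's Theorem we can delete at most two vertices so as to separate $M_1$ from $M_2$ in red and $M_3$ from $M_4$ in blue. The two separations divide the remaining vertices into four non-empty cells, with no edges between opposite cells. Some cell has at least $\frac14(n-2)$ vertices. A vertex of the opposite cell then has degree at most $n-1-\frac14(n-2)<\frac34n$, which proves the claim.

By symmetry, assume that there are disjoint blue paths from $x_3$ to $x_4$ and from $y_3$ to $y_4$, where $x_j,y_j\in M_j$. We may take them to have no inner vertices in $M_3\cup M_4$, so that their lengths are $\approx0$.

Suppose that one of the four graphs $B[M_j]-x_j$ and $B[M_j]-y_j$, where $j\in\{3,4\}$, is not bipartite; say $B[M_3]-y_3$ is not. Lemma \ref{lem:link}(iii) gives a blue $C_\ell$ for $K<\ell\leq1.5k$. For $1.5k<\ell\leq\lceil\frac12n\rceil$, use Lemma \ref{lem:link}(i) to find an $x_4$--$y_4$ path of length $\approx k$ in $B[M_4]$. To complete a blue $C_\ell$ we need an $x_3$--$y_3$ path in $B[M_3]$ of a specified length between $0.4k$ and $1.1k$, and Lemma \ref{lem:link}(ii) supplies it.

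So we may assume that all four graphs are bipartite. Since the blue graph between $Q_{1j}$ and $Q_{2j}$ is almost complete, each of these bipartitions puts $Q_{1j}$ and $Q_{2j}$ (less the deleted vertex) in opposite classes. In particular, the classes have order $\approx k$. Each vertex of $M_j$ belongs to one of the four graphs, and the blue parts other than $M_3$ and $M_4$ have total order $\approx0$. So \emph{every} vertex of $G$ has $\lesssim k$ blue neighbours in its own blue part and hence, by (P3), in each of $M_3$ and $M_4$. Its red degree is therefore $\gtrsim k$, so it has $\gtrsim\frac12k$ red neighbours in $M_1$ or in $M_2$. By (P3) again, it has $\gtrsim\frac12k$ red neighbours in its own red part, which must be $M_1$ or $M_2$.

Thus $V=M_1\cup M_2$, and we may assume that $|M_1|\geq\frac12n$. The graph $R[M_1]$ has order $\approx2k$ and minimum degree $\gtrsim\frac12k$. Since $Q_{1j}\setminus\{x_j\}$ spans no blue edges for $j\in\{3,4\}$, almost all vertices of $R[M_1]$ have degree $\approx2k$. Every pair containing one of these vertices has degree sum greater than $|M_1|$, and $e(R[M_1])>\frac14|M_1|^2$. By Corollary \ref{cor:closure}, $R[M_1]$ is pancyclic.
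\end{proof}

\section{Conclusion}
\label{sec:conc}

To reach length $\frac12n$ it is enough to have a path system covering slightly more than half of the vertices, and this is why the degree count in Lemma \ref{lem:paths} suffices. We have not reproved the results of \cite{SW,BLSSW,BKLL} on monochromatic cycles of length about $\frac23n$. Lemma \ref{lem:link} would apply equally at that length, but finding the path systems would need a finer argument.

Our proof involves no tower-type constants, but it still needs $n$ to be very large, both to choose the reservoirs and to apply Theorem \ref{thm:kst}. It therefore leaves the following question unanswered.

\begin{prob}
Does Conjecture \ref{conj:lns} hold for all $n\geq4$? If not, what is the largest order of a counterexample?
\end{prob}

\end{document}
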